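\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Counting intersection graphs of $x$-monotone pseudo-segments\\ with the Sauer--Shelah lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Graphs of continuous functions on intervals, no two of which share more than one point, are called \emph{$x$-monotone pseudo-segments}. Fox, Pach, and Suk showed that $n$ labelled curves of this kind have at most $2^{O(n^{4/3}\log^2 n)}$ different intersection graphs. We give a short proof whose only outside ingredient is the Sauer--Shelah lemma. It allows the curves to touch. If all common points are crossings, it gives the better bound $2^{O(n^{4/3}\log n)}$.
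\end{abstract}

\section{Introduction}

An \emph{$x$-monotone curve} $\alpha$ is the graph of a continuous function on a compact interval of positive length, which we call the \emph{range} of $\alpha$. We write $\alpha(x)$ for the value of this function at $x$. Curves form a family of \emph{pseudo-segments} if no two of them share more than one point. If the curves are labelled $1,\ldots,n$, their \emph{intersection graph} is the graph on $[n]=\{1,\ldots,n\}$ whose edges are the pairs of curves that meet.

Straight-line segments have only $2^{O(n\log n)}$ intersection graphs \cite{PS}, but the proof is algebraic and says nothing about pseudo-segments. For these, Pach and T\'oth \cite{PT} obtained the bound $2^{o(n^2)}$, and Kyn\v cl \cite{K} lowered it to $2^{O(n^{3/2}\log n)}$. In the $x$-monotone case, Fox, Pach, and Suk \cite{FPS} determined the exponent up to logarithmic factors.

\begin{theorem}[\cite{FPS}]\label{lower}
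Families of $n$ labelled $x$-monotone pseudo-segments have at least $2^{\Omega(n^{4/3})}$ different intersection graphs.
\end{theorem}

\begin{theorem}[\cite{FPS}]\label{upper}
Families of $n$ labelled $x$-monotone pseudo-segments have at most $2^{O(n^{4/3}\log^2 n)}$ different intersection graphs.
\end{theorem}

The original proof of Theorem \ref{upper} combines the cutting lemma, the zone theorem, a count of pseudoline arrangements, Przytycki's theorem on arcs in punctured spheres \cite{P}, and an enumeration of set systems based on Haussler's packing lemma \cite{H}. The purpose of this note is to give a proof that needs none of them. We encode the intersection graph by 0-1 matrices that avoid one $2\times 2$ pattern. We then regard each whole matrix as a single member of a set system, and apply the Sauer--Shelah lemma. The key point is that, once the column sums are fixed, a double count shows that this set system has VC-dimension $O(N^{4/3})$ for $N\times N$ matrices.

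We say that a family is \emph{without touchings} if, whenever two of its curves meet, the common point is interior to both and their vertical order changes there. The argument in \cite{FPS} decides whether two curves meet from their vertical order at the two ends of their common range, so it is written with such families in mind. Our proof of Theorem \ref{upper} makes no assumption on the common points. For families without touchings, it saves a logarithmic factor.

\begin{theorem}\label{crossing}
Families of $n$ labelled $x$-monotone pseudo-segments without touchings have at most $2^{O(n^{4/3}\log n)}$ different intersection graphs.
\end{theorem}

Several ingredients have appeared before. The repeated halving of the $x$-axis is the standard segment tree, and it is also used in \cite{FPS}. The correspondence between points and pseudolines on one side, and matrices avoiding our pattern on the other, is due to Keszegh and P\'alv\"olgyi \cite{KP1,KP2}. We order the rows of a matrix by radix sort, as in Durbin's positional Burrows--Wheeler transform \cite{D}. Our double count borrows from two proofs of the Szemer\'edi--Trotter theorem: it joins consecutive incidences along a line, as Sz\'ekely does \cite{Sz}, and it measures distance by levels, as in Matou\v sek's construction of cuttings \cite[Chapter 4]{M}.

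For completeness, Section \ref{seclower} contains a version of the construction from \cite{FPS} that proves Theorem \ref{lower}; it is not needed for the upper bounds. We count the matrices in Section \ref{secvc}, and deduce Theorems \ref{upper} and \ref{crossing} in Section \ref{seccurves}. The last section discusses the remaining gap.

\section{Proof of Theorem \ref{lower}}\label{seclower}

Let $q=\lfloor (n/3)^{1/3}\rfloor\geq 2$. For $(a,b)\in[q]\times[q^2]$, draw a polygonal path $\gamma_{a,b}$ with vertices $(x,ax+b+\varepsilon_{a,b,x})$, $x\in[q]$, where the numbers $\varepsilon_{a,b,x}\in\{0,1/3\}$ are arbitrary. For $(x,y)\in[q]\times[2q^2]$, draw the horizontal segment from $(x,y)$ to $(x+1/2,y)$. Add isolated segments to bring the number of curves up to $n$.

The edges of $\gamma_{a,b}$ have slopes within $1/3$ of $a$. Hence each path is strictly increasing, and two paths with different values of $a$ have a strictly monotone difference. Two paths with the same $a$ are disjoint. So the curves are pseudo-segments. The path $\gamma_{a,b}$ meets the segment starting at $(x,ax+b)$ exactly when $\varepsilon_{a,b,x}=0$, and we obtain $2^{q^4}$ different graphs. A slight straight prolongation of all the curves turns the common points into crossings, so the bound also holds without touchings. \qed

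\section{A tool from VC-dimension theory}\label{secvc}

A family $\mathcal F$ of functions $V\to\{0,1\}$ \emph{shatters} a set $S\subseteq V$ if every function $S\to\{0,1\}$ extends to a member of $\mathcal F$. The largest size of a shattered set is the \emph{VC-dimension} of $\mathcal F$.

\begin{lemma}[Sauer \cite{Sa}, Shelah \cite{Sh}]\label{sauer}
If $V$ is finite and $\mathcal F$ has VC-dimension at most $d$, then $|\mathcal F|\leq\sum_{i\leq d}\binom{|V|}{i}\leq(|V|+1)^d$.
\end{lemma}

A 0-1 matrix $M$ is \emph{$I_2$-free} if there are no rows $a<b$ and columns $s<t$ with
$$\begin{pmatrix}M(a,s)&M(a,t)\\ M(b,s)&M(b,t)\end{pmatrix}=\begin{pmatrix}1&0\\0&1\end{pmatrix}.$$
It helps to picture the rows as pseudolines, listed from bottom to top at the far left, and the columns as points, listed from left to right. An entry $1$ then means that the pseudoline passes above the point.

\begin{theorem}\label{matrix}
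For $N\geq 2$, the number of $I_2$-free $N\times N$ matrices is at most $2^{O(N^{4/3}\log N)}$.
\end{theorem}

Adding zero rows and columns keeps a matrix $I_2$-free, so the same bound holds for any given smaller dimensions.

\begin{proof}
Fix $h_1,\ldots,h_N\in\{0,\ldots,N\}$, and let $\mathcal F$ consist of the $I_2$-free matrices with exactly $h_u$ zeros in column $u$, for every $u$. We view them as functions on the set $[N]^2$ of \emph{cells}. We will show that every set $S$ shattered by $\mathcal F$ has at most $10N^{4/3}$ cells. By Lemma \ref{sauer}, the total number of $I_2$-free matrices is then at most $(N+1)^N(N^2+1)^{10N^{4/3}}$, as required.

In each row, pair the first cell of $S$ with the second, the third with the fourth, and so on. This leaves at most $N$ cells of $S$ unpaired. We call a pair $(a,s),(a,t)$ with $s<t$ a \emph{link} and denote it by $(a,s,t)$. Links in the same row have disjoint intervals $[s,t]$. Moreover, \emph{no two links use the same pair of columns}: otherwise we could prescribe the forbidden pattern on their four cells.

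As $S$ is shattered, we can choose $M\in\mathcal F$ so that on every link, $M$ has a $1$ in the column with the larger value of $h$ and a $0$ in the other column, with ties broken arbitrarily.

Now sort the rows of $M$ in $N$ steps, starting from the order $1,\ldots,N$. In step $u$, move the rows with a $0$ in column $u$ in front of the rows with a $1$, preserving the order within both groups. Let $\lambda_u(a)\in[N]$, the \emph{level} of row $a$, be its place in the order after step $u$. Then
\begin{equation}\label{level}
M(a,u)=0\quad\Longleftrightarrow\quad\lambda_u(a)\leq h_u.
\end{equation}
Any two rows $a<b$ swap their relative order at most once. Indeed, a first swap in step $s$ and a second one in step $t$ would produce the forbidden pattern in columns $s$ and $t$.

Put $k=N^{2/3}$. Call a link $(a,s,t)$ \emph{heavy} if $a$ swaps with more than $k$ rows during steps $s+1,\ldots,t$, and \emph{light} otherwise. Each row takes part in fewer than $N$ swaps, so there are at most $N^2/k=N^{4/3}$ heavy links.

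For a light link $(a,s,t)$, the levels $\lambda_u(a)$ with $s\leq u\leq t$ lie in an interval of length $k$. This interval also contains $h_s$ and $h_t$. To see this, write $\{s,t\}=\{p,q\}$ with $M(a,p)=1$ and $M(a,q)=0$. By (\ref{level}) and the choice of $M$, we have $\lambda_q(a)\leq h_q\leq h_p<\lambda_p(a)$. Thus
\begin{equation}\label{close}
|h_t-h_s|\leq k\qquad\text{and}\qquad|\lambda_u(a)-h_s|\leq k\quad\text{for all } s\leq u\leq t.
\end{equation}

Call a cell $(a,u)$ \emph{central} if $|\lambda_u(a)-h_u|\leq 2k$. Different rows have different levels, so every column contains at most $4k+1\leq 5k$ central cells. On the other hand, fix $s$, and let $(a_i,s,t_i)$, $1\leq i\leq d_s$, be the light links starting in column $s$. The $t_i$ are distinct, so we may assume that $t_1<t_2<\cdots$. For $j\leq i$, applying (\ref{close}) to the $i$th and the $j$th link gives
$$|\lambda_{t_j}(a_i)-h_{t_j}|\leq|\lambda_{t_j}(a_i)-h_s|+|h_s-h_{t_j}|\leq 2k.$$
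Hence the $\binom{d_s+1}{2}\geq d_s^2/2$ cells $(a_i,t_j)$ with $j\leq i$ are central. No cell is obtained twice as $s$ varies, because $t_j\in[s,t_i]$ and links in the same row have disjoint intervals. Therefore $\sum_s d_s^2\leq 10kN$. By the Cauchy--Schwarz inequality, the number of light links is
$$\sum_s d_s\leq\sqrt{N\cdot 10kN}=\sqrt{10}\,N^{4/3}.$$
Altogether, $|S|\leq N+2(1+\sqrt{10})N^{4/3}<10N^{4/3}$.
\end{proof}

\section{From curves to matrices}\label{seccurves}

Consider a family of $n$ labelled $x$-monotone pseudo-segments. We may assume that the $2n$ endpoints have distinct $x$-coordinates, and that no two curves meet on a vertical line through an endpoint. To arrange this, prolong the curves one end at a time, each time by a short arc that runs above all other curves through that endpoint. This creates no new common point, and the new endpoint can avoid any finite set of vertical lines.

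Let $x_0<\cdots<x_{2n-1}$ be the $x$-coordinates of the endpoints. Choose $r$ with $2n\leq 2^r<4n$, and continue the sequence arbitrarily to $x_0<\cdots<x_{2^r}$. For $0\leq i\leq r$, the \emph{dyadic intervals of order $i$} are the intervals $[x_{(c-1)2^i},x_{c2^i}]$ with $c\in[2^{r-i}]$. If $J$ has order $i<r$, its \emph{parent} is the dyadic interval of order $i+1$ containing it. Let $\mathcal C_J$ be the set of curves whose range contains $J$ but not its parent. Every such curve has an endpoint over the interior of the parent, so
\begin{equation}\label{size}
|\mathcal C_J|\leq 2^{i+1}.
\end{equation}
No range contains $[x_0,x_{2^r}]$, so the range of a curve $\alpha$ is the union of the intervals $J$ with $\alpha\in\mathcal C_J$. We order $\mathcal C_J$ from bottom to top over the left end of $J$.

\begin{proof}[Proof of Theorem \ref{upper}]
For each $J$ of order $i<r$ and each $0\leq j\leq i$, we define a matrix $M_{J,j}$. Its rows are the curves $\alpha\in\mathcal C_J$. Its columns are the pairs $(K,\beta)$, where $K\subseteq J$ is a dyadic interval of order $j$ and $\beta\in\mathcal C_K$. They are sorted by $K$ from left to right, and then by the order on $\mathcal C_K$. The entry is $1$ if $\alpha(x)\geq\beta(x)$ for some $x\in K$, and $0$ otherwise. By (\ref{size}), there are at most $2^{i+1}$ rows and at most $2^{i-j}2^{j+1}=2^{i+1}$ columns.

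\begin{claim}
The matrix $M_{J,j}$ is $I_2$-free.
\end{claim}

\begin{proof}
Suppose that the pattern occurs in rows $\alpha,\alpha'$ and columns $(K,\beta),(K',\beta')$, in this order. Then $\alpha'<\beta$ throughout $K$ and $\alpha<\beta'$ throughout $K'$, and there are $x\in K$ and $x'\in K'$ with
$$\alpha(x)\geq\beta(x)>\alpha'(x)\qquad\text{and}\qquad\alpha'(x')\geq\beta'(x')>\alpha(x').$$
The function $\alpha-\alpha'$ is negative at the left end of $J$, positive at $x$, and negative at $x'$. It has at most one zero, so $x'<x$. By the order of the columns, this forces $K=K'$. But now $\beta-\beta'$ is negative at the left end of $K$, positive at $x'$ since $\beta(x')>\alpha'(x')\geq\beta'(x')$, and negative at $x$ since $\beta(x)\leq\alpha(x)<\beta'(x)$. So $\beta$ and $\beta'$ meet twice, a contradiction.
\end{proof}

Let $M'_{J,j}$ be the matrix defined in the same way for the reflection of the family in the $x$-axis. We record the left-to-right order of the labelled endpoints, which determines the sets $\mathcal C_J$, as well as the orders on these sets and all the matrices $M_{J,j}$ and $M'_{J,j}$.

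This record determines the intersection graph. Indeed, a common point of two curves lies over the interior of a dyadic interval of order $0$, which is contained in both ranges. Hence the curves can be named $\alpha\in\mathcal C_J$ and $\beta\in\mathcal C_K$ so that $K\subseteq J$ and they meet over $K$. Let $j$ be the order of $K$. By the intermediate value theorem, curves $\alpha\in\mathcal C_J$ and $\beta\in\mathcal C_K$ meet over $K$ if and only if the entry in row $\alpha$ and column $(K,\beta)$ is $1$ in both $M_{J,j}$ and $M'_{J,j}$.

It remains to count the records. The endpoints can be ordered in at most $(2n)!$ ways. For each of the $2^{r-i}$ intervals $J$ of order $i$, there are at most $(2^{i+1})!$ orders on $\mathcal C_J$. By Theorem \ref{matrix}, there are at most $2^{O(2^{4i/3}\log n)}$ choices for each of the $2(i+1)=O(\log n)$ matrices belonging to $J$. The logarithm of the number of records is therefore at most
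$$O(n\log n)+\sum_{i=0}^{r-1}2^{r-i}\cdot O\big(2^{4i/3}\log^2 n\big)=O(n^{4/3}\log^2 n).\qedhere$$
\end{proof}

\subsection{Families without touchings}

Here a single matrix for each dyadic interval is enough.

\begin{proof}[Proof of Theorem \ref{crossing}]
For $J$ of order $i<r$, take the matrix whose rows are the curves in $\mathcal C_J$ and whose columns are the at most $2^i+1$ endpoints over $J$, from left to right. The entry for a curve $\alpha$ and an endpoint $(x,y)$ is $1$ if $\alpha(x)\geq y$, and $0$ otherwise. This matrix is $I_2$-free, since the pattern would force the curves in its two rows to meet twice.

Together with the order of the endpoints and the orders on the sets $\mathcal C_J$, these matrices tell us whether a curve passes above or below each endpoint of another curve over its range. Since there are no touchings, two curves meet if and only if their ranges overlap and their vertical order differs at the two ends of the overlap. So the intersection graph is determined. By Theorem \ref{matrix}, the logarithm of the number of possibilities is at most
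$$O(n\log n)+\sum_{i=0}^{r-1}2^{r-i}\cdot O\big(2^{4i/3}\log n\big)=O(n^{4/3}\log n).\qedhere$$
\end{proof}

\section{Concluding remarks}

The logarithmic factor in the exponent of Theorem \ref{crossing} comes only from Lemma \ref{sauer}. We do not know whether the number of $I_2$-free $N\times N$ matrices is $2^{O(N^{4/3})}$. If it is, then the proof above shows that families without touchings have $2^{\Theta(n^{4/3})}$ intersection graphs.

When touchings are allowed, there is a further obstacle to a tight bound. If no three curves share a point and $T$ pairs of curves touch, then any subset of the touchings can be pulled apart, which gives $2^T$ different graphs. An upper bound of $2^{O(n^{4/3})}$ in Theorem \ref{upper} would therefore imply $T=O(n^{4/3})$. The best estimate we know of is $T=O(n^{4/3}(\log n)^{1/3})$, due to Ackerman and Keszegh \cite{AK}.

\end{document}
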